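\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bu}{\mathbf u}
\newcommand{\sD}{\mathscr D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}

\begin{document}
\title{Stationary and Oscillatory Onset of Convection for a Fluid-Porous System via Resolvent Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A layer of viscous fluid lying on a saturated porous layer is heated from below. The Stokes and Darcy flows are joined by the Beavers-Joseph-Saffman-Jones conditions. When the layers conduct heat differently, the linearized problem is not symmetric, and it has been an open question whether the principle of exchange of stabilities holds, that is, whether convection must set in through a stationary mode. We show that the answer depends on the lid. Under a stress-free lid the principle holds for all parameters. Under a rigid lid it holds if the Prandtl number is at least $8/5$, or if the interfacial friction is large, but it is false in general: for an open set of the permeability, conductivity and Prandtl parameters, the first instability is oscillatory. The proofs reduce the variational resolvent system to the interface. A Darboux transformation then shows that the Stokes resolvent of the fluid layer is completely monotone in the spectral parameter.
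\vskip.25cm
\noindent Keywords: exchange of stabilities, Stokes-Darcy coupling, Beavers-Joseph-Saffman, thermal convection, complete monotonicity, semigroup methods
\vskip.25cm
\noindent {\em 2020 MSC}: 76E06, 76S05, 35Q35, 47B65
\end{abstract}

\section{Introduction}

Convection in a fluid that rests on a porous bed occurs in the exchange between surface water and groundwater, in karst aquifers, and in the solidification of alloys. The standard model couples the Boussinesq equations in the free fluid to Darcy's law in the bed. The first question about this model is how the motionless conducting state loses stability as the heating increases.

The {\em principle of exchange of stabilities} asserts that stability is lost through a zero eigenvalue, and not through a pair of imaginary ones. If it holds, the threshold can be computed from the stationary equations, and it is independent of the Prandtl number and the heat capacities. For a single homogeneous layer the principle follows from a symmetry of the linearized equations. With two layers, the basic temperature gradient jumps at the interface, and this symmetry is lost.

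{\bf In brief}: we decide whether the principle is valid for the two-layer model. It is always valid under a stress-free lid. Under a rigid lid it is valid in two wide ranges of parameters, but there are counterexamples outside them.

\subsection{Literature Review and Further Discussion}

The symmetry argument for the B\'enard problem is due to Pellew and Southwell \cite{PS}. The linear theory of superposed fluid and porous layers goes back to Nield \cite{Nield} and to Chen and Chen \cite{CC}; see also \cite{Straughan}. Several works in this literature discard time derivatives by appealing to the principle. The closest earlier work is that of McCurdy, Moore and Wang \cite{MMW}, whose model we use. They point out \cite[Section 2.1]{MMW} that the principle has not been established for the coupled system, and they report that it appears to hold in their computations. The subsequent bifurcation is studied in \cite{HWW}, by center manifold reduction combined with numerics, and weak solutions of the nonlinear system are constructed in \cite{WW}. We know of no earlier proof outside the symmetric case of equal conductivities, and of no earlier counterexample. For two immiscible {\em fluid} layers, oscillatory onset was found by Renardy and Joseph \cite{RJ}.

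For non-symmetric problems in a single layer, Davis \cite{Davis} used perturbation theory. The idea of deducing the principle from positivity of a resolvent and of its derivatives in the spectral parameter is due to Weinberger \cite{Wein}, and Herron \cite{Herron} developed it for convection. We use this idea, but it cannot apply unconditionally here, as our counterexample shows. When fluid is injected through the interface, the velocity profile under a rigid lid depends on the frequency, and fast injection can couple to the temperature more strongly than steady injection does.

Our main approach is to pose the resolvent system variationally on solenoidal fields, so that both pressures and all stress traces disappear (cf.\ \cite{LSY} for the steady Stokes-Darcy problem). We then eliminate the interior of each layer. Each layer is symmetric by itself, which controls the diagonal of the resulting $2\times2$ system. The off-diagonal entries are controlled by positivity. For this we lower the order of the Stokes problem by a Darboux transformation \cite{Crum}. It is a finite-depth analogue of the first-order substitution in Ukai's formula for the half-space \cite{Ukai}.

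\subsection{Notation}

We write $I_f=(0,1)$ and $I_m=(-d,0)$. A prime denotes $d/dz$. For a wave number $k>0$ we put $L=k^2-d^2/dz^2$ and $\mu=k^2+\pi^2$. The pairings
\[
(f,g)_j=\int_{I_j}fg\,dz,\qquad Q_j(f,g)=(f',g')_j+k^2(f,g)_j\qquad (j=f,m)
\]
are {\em bilinear}. We omit the index when the interval is clear, and $\|\cdot\|$ is the $L^2$ norm. The symbol $A\lesssim B$ means $A\le cB$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

Let $F$ be analytic near $\{\Re\lambda\ge0\}$. It is {\em completely monotone} (CM) if $(-\partial_\lambda)^nF(s)\ge0$ for all $n\ge0$ and $s\ge0$. By Theorem \ref{bern}, a scalar CM function satisfies
\begin{equation}\label{dom}
|F(\lambda)|\le F(s)\qquad\text{for }\Re\lambda\ge s\ge0 .
\end{equation}
A vector-valued function is {\em CM in a cone} if its signed derivatives belong to the cone. An operator-valued function is CM in a cone if its signed derivatives preserve the cone. The default cone is $L^2_+$, the nonnegative functions. By Leibniz' rule, products and compositions of CM vectors, operators and scalars are CM. A resolvent $(\lambda+M)^{-1}$ that preserves a cone for all $\lambda\ge0$ is CM in it.

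\subsection{Physical Configuration and Coupled Model}

The fluid occupies $\mathbb R^2\times I_f$ and the porous medium occupies $\mathbb R^2\times I_m$. Length is measured in units of the fluid depth, and time in viscous units. Let $\bu=(u_1,u_2,w)$, $p$ and $\theta$ be the perturbations of velocity, pressure and temperature. Linearization about the conducting state gives $\nabla\cdot\bu=0$ and
\begin{align}
\bu_t-\Delta\bu+\nabla p&=R\theta\mathbf e_3,& P\theta_t-\Delta\theta&=w,&&z\in I_f,\label{fl}\\
\iota\bu_t+K^{-1}\bu+\nabla p&=R\theta\mathbf e_3,& P\varrho\,\theta_t-\kappa\Delta\theta&=\kappa^{-1}w,&&z\in I_m.\label{po}
\end{align}
The parameters are as follows:
\begin{itemize}
\item $R>0$ and $P>0$ are the Rayleigh and Prandtl numbers of the fluid layer;
\item $d>0$, $\kappa>0$ and $\varrho>0$ are the ratios, porous to fluid, of depth, conductivity and heat capacity;
\item $K>0$ is the permeability divided by the square of the fluid depth;
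\item $\iota\ge0$ is the inertial coefficient in Darcy's law (the inverse porosity in \cite{MMW}, and often taken to be zero);
\item $\beta=\alpha/\sqrt K\ge0$ is the interfacial friction, where $\alpha$ is the Beavers-Joseph constant.
\end{itemize}
At $z=0$, the functions $w$ and $\theta$ are continuous, and
\begin{equation}\label{ic}
\partial_z\theta_f=\kappa\,\partial_z\theta_m,\qquad p_f-2\partial_zw_f=p_m,\qquad \partial_zu_{f,i}+\partial_iw_f=\beta u_{f,i}\quad(i=1,2).
\end{equation}
The last relation is the Beavers-Joseph-Saffman-Jones condition. We impose $w=\theta=0$ at $z=-d$ and at $z=1$. At $z=1$ we also impose either $\partial_zu_1=\partial_zu_2=0$ (the {\em stress-free lid}) or $u_1=u_2=0$ (the {\em rigid lid}).

\subsection{Energy Balance}

Consider a horizontally periodic solution, with norms taken over a period cell, and let $\mathbf D$ be the symmetric gradient. Testing with $(\bu,R\theta)$ gives
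\begin{multline}\label{energy}
\frac12\frac d{dt}\Big[\|\bu\|_f^2+\iota\|\bu\|_m^2+RP\big(\|\theta\|_f^2+\varrho\|\theta\|_m^2\big)\Big]
+2\|\mathbf D\bu\|_f^2+\beta\|(u_{f,1},u_{f,2})\|_{z=0}^2+K^{-1}\|\bu\|_m^2\\
+R\big(\|\nabla\theta\|_f^2+\kappa\|\nabla\theta\|_m^2\big)=2R(\theta,w)_f+R(1+\kappa^{-1})(\theta,w)_m .
\end{multline}
The underlying form is symmetric when $\kappa=1$. For other $\kappa$, each layer could be symmetrized by its own weight on $\theta$, but two different weights are incompatible with \eqref{ic}.

\section{Relevant Definitions and Main Results}

\subsection{Forms and Spaces for the Normal Modes}

Consider solutions proportional to $e^{\lambda t+i\xi\cdot x}$, with $k=|\xi|>0$. The horizontal velocity orthogonal to $\xi$ decouples and is strictly damped. The rest of the horizontal velocity equals $i\xi w'/k^2$. Let $\mathcal W$ be the space of $w\in H^1_0(-d,1)$ with $w|_{I_f}\in H^2(I_f)$, and with $w'(1)=0$ if the lid is rigid. Define
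\begin{align*}
a_f^\lambda(w,\varphi)&=(w''+k^2w,\varphi''+k^2\varphi)_f+4k^2(w',\varphi')_f+\beta w'(0)\varphi'(0)+\lambda Q_f(w,\varphi),\\
a_m^\lambda(w,\varphi)&=(K^{-1}+\iota\lambda)Q_m(w,\varphi),\\
b_f^\lambda(\theta,\eta)&=Q_f(\theta,\eta)+P\lambda(\theta,\eta)_f,\qquad
b_m^\lambda(\theta,\eta)=\kappa Q_m(\theta,\eta)+P\varrho\lambda(\theta,\eta)_m .
\end{align*}
Derivatives at $z=0$ are taken from the fluid side. All four forms are coercive for $\Re\lambda\ge0$. Integration by parts gives the alternative expression
\begin{equation}\label{af}
a_f^\lambda(w,\varphi)=(Lw,L\varphi)_f+\lambda Q_f(w,\varphi)+\beta w'(0)\varphi'(0)-2k^2\big[w(0)\varphi'(0)+w'(0)\varphi(0)\big].
\end{equation}
Put $r=k^2R$, $g_f=1$ and $g_m=\kappa^{-1}$. Testing \eqref{fl}--\eqref{ic} with solenoidal fields of the same wave vector yields
\begin{equation}\label{evp}
\sum_ja_j^\lambda(w,\varphi)=r\sum_j(\theta,\varphi)_j,\qquad \sum_jb_j^\lambda(\theta,\eta)=\sum_jg_j(w,\eta)_j
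\end{equation}
for all $(\varphi,\eta)\in\mathcal W\times H^1_0(-d,1)$. We call $\lambda$ an {\em eigenvalue} for $(k,R)$ if \eqref{evp} has a nonzero solution in this space.

Eigenvalues with $\Re\lambda\ge0$ are bounded, locally uniformly in $(k,R)$. Indeed, the choice $(\varphi,\eta)=(\bar w,\bar\theta)$ gives $\|w\|\lesssim\|\theta\|$ and $|\lambda|\|\theta\|^2\lesssim\|w\|\|\theta\|$.

\subsection{Definition of Exchange of Stabilities}

Let $R_k$ be the infimum of those $R>0$ for which $0$ is an eigenvalue for $(k,R)$. The {\em stationary threshold} is $R_c=\inf_{k>0}R_k$. Neither number depends on $P$, $\varrho$ or $\iota$.

\begin{definition}\label{pes}
{\em Exchange of stabilities holds} if, for every $k>0$, we have $0<R_k<\infty$, there is no eigenvalue with $\Re\lambda\ge0$ for $R<R_k$, and $\lambda=0$ is the only such eigenvalue for $R=R_k$.
\end{definition}

\subsection{Statement of Main Results}

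\begin{theorem}\label{th1}
There is an absolute constant $\beta_*$ such that exchange of stabilities holds in each of the following cases, for all values of the remaining parameters:
\begin{enumerate}
\item[(I)] the lid is stress-free;
\item[(II)] the lid is rigid and $P\ge8/5$;
\item[(III)] the lid is rigid and $\beta P^2\ge\beta_*$.
\end{enumerate}
In cases (I) and (II), for every $k$ and every $R>R_k$ there is a real eigenvalue $s>0$, and all other eigenvalues satisfy $\Re\lambda<s$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\iota,\beta>0$, and assume (I), (II) or (III). On any horizontal period cell, \eqref{fl}--\eqref{ic} generates an analytic semigroup on the energy space. It decays exponentially if $R<R_k$ for all nonzero wave numbers $k$ of the cell, and in particular if $R<R_c$.
\end{corollary}

Our second theorem shows that some restriction is necessary under a rigid lid.

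\begin{theorem}\label{th2}
Let the lid be rigid, and fix $\beta\in[0,14)$, $\iota\ge0$ and $\varrho>0$. For every sufficiently large $d$ there is $\kappa_0>0$ with the following property. If
\begin{equation}\label{regime}
0<\kappa<\kappa_0,\qquad \kappa^{3/2}\le K\le2\kappa^{3/2},\qquad 0<P\le\kappa^3,
\end{equation}
then there is $R_o\in(0,R_c)$ such that:
\begin{enumerate}
\item[(a)] for $R<R_o$, no wave number has an eigenvalue with $\Re\lambda\ge0$;
\item[(b)] for $R=R_o$ such eigenvalues exist, and all of them are purely imaginary and nonzero;
\item[(c)] for some $R\in(R_o,R_c)$ there is an eigenvalue with $\Re\lambda>0$.
\end{enumerate}
\end{theorem}

Thus the principle fails at the true onset of convection, after minimizing over all wave numbers.

\begin{remark}
Case (II) includes liquid water at atmospheric pressure, for which $P>1.7$. Case (III) includes any given fluid and any given $\alpha>0$, once the permeability is small enough. The regime \eqref{regime} is extreme, and we do not claim that it can be realized in a laboratory.
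\end{remark}

\begin{remark}
We do not claim that $8/5$ and $14$ are optimal, and we do not compute $\beta_*$. The rigid-lid parameters not covered by the two theorems are not classified here. Nor do we treat the variant of \eqref{ic} that retains the tangential Darcy velocity.
\end{remark}

\section{Reduction to the Interface}\label{red}

Fix a layer $j$, and let $\Re\lambda\ge0$. Functions on $I_j$ are understood to satisfy the essential conditions at the outer boundary. Call such a function {\em interior} if it vanishes at $z=0$.

Let $G_j(\lambda)f$ be the interior function with $a_j^\lambda(G_jf,\varphi)=(f,\varphi)$ for all interior $\varphi$. Let $W_j(\lambda)$ equal $1$ at $z=0$ and satisfy $a_j^\lambda(W_j,\varphi)=0$ for all interior $\varphi$. Define $H_j(\lambda)$ and $\Theta_j(\lambda)$ in the same way from $b_j^\lambda$. The operators $G_j$ and $H_j$ are symmetric for the bilinear pairing. For real $s\ge0$, set
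\[
\Lambda_j(s)=\sup_{w,\theta\text{ interior}}\frac{|(\theta,\bar w)|^2}{a_j^s(w,\bar w)\,b_j^s(\theta,\bar\theta)}=\|H_j(s)^{1/2}G_j(s)^{1/2}\|^2 .
\]
This is the spectral radius of $G_j(s)H_j(s)$. We call the layer {\em subcritical at $s$} if $rg_j\Lambda_j(s)<1$.

If $\Re\lambda\ge s$, then $\Re a_j^\lambda\ge a_j^s$ and $\Re b_j^\lambda\ge b_j^s$ as Hermitian forms. Hence $H_j(\lambda)G_j(\lambda)$ has norm at most $\Lambda_j(s)$ in the norm of $b_j^s$. In a subcritical layer, the following series therefore converge:
\begin{align}
A_j&=a_j^\lambda(W_j,W_j)-\sum_{n\ge0}(rg_j)^{n+1}\big(W_j,(H_jG_j)^nH_jW_j\big),\nonumber\\
B_j&=\sum_{n\ge0}(rg_j)^nB_{j,n},\qquad B_{j,n}=\big(W_j,(H_jG_j)^n\Theta_j\big),\label{series}\\
C_j&=b_j^\lambda(\Theta_j,\Theta_j)-\sum_{n\ge0}(rg_j)^{n+1}\big(\Theta_j,G_j(H_jG_j)^n\Theta_j\big).\nonumber
\end{align}
We write $A=A_f+A_m$ and $C=C_f+C_m$.

\begin{lemma}\label{disp}
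Suppose that both layers are subcritical at $s$, and let $\Re\lambda\ge s$. Then $\lambda$ is an eigenvalue if and only if
\[
\sD(\lambda):=AC-r\,(B_f+B_m)(B_f+\kappa^{-1}B_m)=0 .
\]
Moreover, $\Re A_j(\lambda)\ge A_j(s)$ and $\Re C_j(\lambda)\ge C_j(s)$. If $C(s)>0$ and $\lambda\ne s$, then $|C(\lambda)|>C(s)$.
\end{lemma}

\begin{proof}
Put $w_0=w(0)$ and $\theta_0=\theta(0)$. For interior test functions, \eqref{evp} says that
\[
w=w_0W_j+rG_j\theta,\qquad\theta=\theta_0\Theta_j+g_jH_jw\qquad\text{on }I_j .
\]
By a Neumann series, this has exactly one solution for each $(w_0,\theta_0)$. It remains to test with $\varphi=(W_f,W_m)$ and $\eta=(\Theta_f,\Theta_m)$. This gives
\[
Aw_0=r(B_f+B_m)\theta_0,\qquad C\theta_0=(B_f+\kappa^{-1}B_m)w_0,
\]
which proves the first assertion.

For the inequalities, consider
\[
E_j^\lambda(w,\theta)=a_j^\lambda(w,\bar w)+(r/g_j)\,b_j^\lambda(\theta,\bar\theta)-2r\Re(\theta,\bar w)_j .
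\]
Test the layer equations with $(\bar w,\bar\theta)$. The layer solution with data $(w_0,\theta_0)=(1,0)$ then gives $E_j^\lambda=A_j(\lambda)$, and the one with data $(0,1)$ gives $E_j^\lambda=(r/g_j)C_j(\lambda)$. Subcriticality means that $E^s_j$ is coercive on interior pairs. So the solutions at $\lambda=s$ minimize $E_j^s$ among pairs with the same data. Finally, $E_j^\lambda=E_j^s+(\lambda-s)M_j$, where $M_j\ge0$, and $M_j>0$ if $\theta\ne0$. The inequalities follow.
\end{proof}

Three families of these objects are elementary. The operators $H_j$ are Dirichlet resolvents of second order operators, so they are CM. The functions $\Theta_j$ are CM, because $\Theta_j(s)>0$ and $-\partial_\lambda\Theta_j$ is a positive multiple of $H_j\Theta_j$. In the porous layer,
\begin{equation}\label{por}
G_m=(K^{-1}+\iota\lambda)^{-1}L^{-1},\qquad W_m=h_m:=\frac{\sinh k(z+d)}{\sinh kd},
\end{equation}
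and these are CM as well. Hence {\em every $B_{m,n}$ is CM}, and $B_{m,0}(s)>0$. It remains to understand $G_f$ and $W_f$.

\section{The Stokes Resolvent in the Fluid Layer}

\subsection{A Darboux Transformation}

On an interval $(0,\ell)$ we consider two types of end condition, labeled $+$ and $-$. Let $\cV$ consist of the $w\in H^2(0,\ell)$ with $w(0)=0$, and with $w'(\ell)=0$ for type $+$ or $w(\ell)=0$ for type $-$. Let $\cV_0=\{w\in\cV:w'(0)=0\}$, and put
\[
h=\frac{\cosh k(\ell-z)}{\cosh k\ell}\quad(\text{type }+),\qquad h=\frac{\sinh k(\ell-z)}{\sinh k\ell}\quad(\text{type }-).
\]
We use the form $e^\lambda(w,\varphi)=(Lw,L\varphi)+\lambda Q(w,\varphi)$. Let $G(\lambda)$ be its solution operator on $\cV_0$. Let $U(\lambda)\in\cV$ be $e^\lambda$-orthogonal to $\cV_0$, with $U'(0)=1$, and put $N(\lambda)=e^\lambda(U,U)$. Thus
\begin{equation}\label{eU}
e^\lambda(U,\varphi)=N\varphi'(0)\qquad(\varphi\in\cV).
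\end{equation}

\begin{lemma}\label{darb}
\begin{enumerate}
\item[(a)] For either type, $G$, $U$, $\partial_\lambda N$ and $1/(N+\beta)$ are CM. For real $\lambda\ge0$, the ratio $U/h$ is nondecreasing in $z$.
\item[(b)] For the same $\ell$, the differences $G^+-G^-$ and $U^+-U^-$ are CM.
\item[(c)] Give $L$ the domain $\cV$, with eigenfunctions $\sin\nu z$. Then
\begin{equation}\label{UN}
U=N(\lambda+L)^{-1}h,\qquad \frac1N=\frac2\ell\sum_\nu\frac{\nu^2}{(k^2+\nu^2)(\lambda+k^2+\nu^2)},\qquad N(0)=\|h\|^{-2}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=-h'/h$, so that $\gamma'=\gamma^2-k^2$. For $w\in\cV$ put $\psi=w'+\gamma w$. Then
\[
Lw=-\psi'+\gamma\psi,\qquad w(z)=(T\psi)(z):=\int_0^z\exp\Big(-\int_y^z\gamma\Big)\psi(y)\,dy .
\]
The map $w\mapsto\psi$ is a bijection from $\cV$ onto $\{\psi\in H^1:\psi(\ell)=0\}$, and $\psi(0)=w'(0)$. For type $+$ this is clear, since $\gamma$ is smooth and $\gamma(\ell)=0$.

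For type $-$, the function $\gamma-1/(\ell-z)$ is smooth. If $w\in\cV$, then $w/(\ell-z)$ belongs to $H^1$ and equals $-w'(\ell)$ at $\ell$. So $\psi\in H^1$ and $\psi(\ell)=0$. Conversely, for such $\psi$, the function $\psi/h$ is integrable, so $T\psi=h\int_0^z\psi/h$ vanishes at $\ell$. Also $LT\psi\in L^2$, by Hardy's inequality.

Integrating by parts, we obtain for real $w\in\cV$
\[
Q(w,w)=\|\psi\|^2,\qquad \|Lw\|^2=\int_0^\ell\big[(\psi')^2+(2\gamma^2-k^2)\psi^2\big]\,dz+\gamma(0)\psi(0)^2 .
\]
Let $M=-d^2/dz^2+2\gamma^2-k^2$, defined by its form on $H^1_0$. This form is coercive, since $\|Lw\|^2$ is coercive on $\cV$. Hence $s+M$ obeys the weak maximum principle for $s\ge0$. We have found that
\[
G=T(\lambda+M)^{-1}T^*,\qquad U=T\psi_\lambda,\qquad \partial_\lambda N=Q(U,U)=(\psi_\lambda,\psi_\lambda),
\]
where $(\lambda+M)\psi_\lambda=0$, $\psi_\lambda(0)=1$ and $\psi_\lambda(\ell)=0$. Now $\psi_s\ge0$ and $(-\partial_\lambda)^n\psi_\lambda=n!\,(\lambda+M)^{-n}\psi_\lambda$, and $T$ has a nonnegative kernel. So $G$, $U$ and $\partial_\lambda N$ are CM, and $U/h=\int_0^z\psi_\lambda/h$ is nondecreasing. Since $N(0)>0$ and $\partial_\lambda N$ is CM, the chain rule shows that $1/(N+\beta)$ is CM. This proves (a).

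For (b), note that
\[
0\le\gamma^+=k\tanh k(\ell-z)\le k\coth k(\ell-z)=\gamma^- .
\]
Thus the kernel of $T^+$ dominates that of $T^-$, and the potential of $M^+$ lies below that of $M^-$. The maximum principle gives $(s+M^+)^{-1}\ge(s+M^-)^{-1}\ge0$ in the sense of kernels, and $\psi_s^+\ge\psi_s^-\ge0$. The formulas above transfer these inequalities to all signed derivatives of $G$ and $U$.

For (c), let $v=(\lambda+L)^{-1}h$. Then $Lv=h-\lambda v$ satisfies the end condition at $\ell$, equals $1$ at $0$, and is annihilated by $\lambda+L$. Integration by parts gives $e^\lambda(v,\varphi)=\varphi'(0)$ on $\cV$. Hence $U=Nv$ and $1/N=v'(0)$. It remains to expand $v$, using $(h,\sin\nu z)=\nu/(k^2+\nu^2)$.
\end{proof}

\subsection{Representation of $G_f$ and $W_f$}

From now on,
\[
h=\frac{\sinh k(1-z)}{\sinh k},\qquad \delta=-h'(1)=\frac k{\sinh k}.
\]
We write $G_1,U_1,N_1$ for the objects of Lemma \ref{darb} with $\ell=1$ and type $-$. We write $G^\pm,U^\pm,N^\pm$ for those with $\ell=1/2$.

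For $f$ on $(0,1)$, put $\check f(z)=f(1-z)$. Its even and odd {\em parts} are the restrictions $f^\pm$ of $f\pm\check f$ to $(0,1/2)$. The parts $h^\pm$ of $h$ are exactly the functions used in Lemma \ref{darb} for $\ell=1/2$. We have $2(f,g)_f=(f^+,g^+)+(f^-,g^-)$, and $e^\lambda$ splits in the same way. Introduce the cones
\[
\cS=\{f:f^+\ge0,\ f^-\ge0\},\qquad \cK=\cS\cap L^2_+=\{f:f^+\ge f^-\ge0\}.
\]
Elements of $\cS$ are nonnegative on $(0,1/2)$, and
\begin{equation}\label{dual}
(f,g)_f\ge0\qquad\text{for }f\in\cS+L^2_+,\ g\in\cK .
\end{equation}
The operator $H_f=(P\lambda+L)^{-1}$ acts on each part by a positive resolvent. So it is CM in each of $L^2_+$, $\cS$ and $\cK$. The function $\Theta_f(s)$ is positive and decreasing, and consequently $\Theta_f$ is CM in $\cK$.

\begin{proposition}\label{fluid}
For either lid, $G_f$ is CM. For the stress-free lid, $W_f$ is CM. For the rigid lid, $G_f$ is also CM in $\cK$, and $W_f$ has the two representations \eqref{W1} and \eqref{W2} below.
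\end{proposition}

\begin{proof}
By \eqref{af}, for interior $w$ and $\varphi$,
\begin{equation}\label{ah}
a_f^\lambda(w,\varphi)=e^\lambda(w,\varphi)+\beta w'(0)\varphi'(0),\qquad a_f^\lambda(h,\varphi)=-(\beta k\coth k+2k^2)\varphi'(0).
\end{equation}
For the stress-free lid, \eqref{eU} and \eqref{ah} give
\[
G_f=G_1+\frac{(U_1,\cdot)\,U_1}{N_1+\beta},\qquad W_f=h+\frac{\beta k\coth k+2k^2}{N_1+\beta}\,U_1 .
\]
Both are CM by Lemma \ref{darb}(a).

Now let the lid be rigid. The solution operator $G_c$ of $e^\lambda$ on $H^2_0(0,1)$ acts on parts by $G^\pm$. By Lemma \ref{darb}(a,b), it is CM in $\cK$. A nonnegative function supported in $(0,1/2)$ belongs to $\cK$, so by reflection $G_c$ is also CM in $L^2_+$.

Let $U$ be the function with parts $U^\pm$, and put $N=(N^++N^-)/2$. Then $U$ is CM in $\cK$, $U'(0)=1$, $U'(1)=0$, and $1/(N+\beta)$ is CM. For interior $\varphi$, which satisfy $\varphi'(1)=0$, \eqref{eU} gives
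\[
e^\lambda(U,\varphi)=N\varphi'(0),\qquad e^\lambda(\check U,\varphi)=\tfrac12(N^+-N^-)\varphi'(0),\qquad e^\lambda(\check U_1,\varphi)=0 .
\]
Therefore $G_f=G_c+(U,\cdot)U/(N+\beta)$, which is CM in both cones.

Both $h-\delta\check U_1$ and $h-\delta\check U$ equal $1$ at $z=0$ and vanish with their derivatives at $z=1$. To each we add the multiple of $U$ that makes it $a_f^\lambda$-orthogonal to interior functions. The first choice gives
\begin{equation}\label{W1}
W_f=h-\delta\check U_1+\sigma U,\qquad \sigma=\frac{\beta\big(k\coth k-\delta U_1'(1)\big)+2k^2}{N+\beta}.
\end{equation}
Here $-U_1'(1)$ is CM, because $U_1$ is CM and vanishes at $z=1$. So {\em $\sigma$ is CM}. The second choice gives, for the parts of $W_f$,
\begin{equation}\label{W2}
W_f^\pm=h^\pm+\frac{\beta(k\coth k\mp\delta)+2k^2\mp\delta N^\mp}{N+\beta}\,U^\pm .
\end{equation}
Note that $k\coth k\mp\delta>0$.
\end{proof}

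We record some bounds, all with absolute constants. Formula \eqref{UN} continues $N^\pm$ and $U^\pm$ analytically to $\Re\lambda>-1$. There all terms of the series lie in one quadrant of the right half-plane, and $\nu\ge\pi$. Hence $|1/N^\pm|\gtrsim(1+k)^{-2}(1+k^2+|\lambda|)^{-1/2}$, and $N^+$, $N^-$ lie in a common quadrant. It follows that, for $\Re\lambda>-1$,
\begin{equation}\label{Nb}
|N^\pm|\lesssim(1+k)^3(1+|\lambda|)^{1/2},\qquad \|U^\pm\|\lesssim\frac{|N^\pm|}{1+|\lambda|},\qquad |N+\beta|\ge\max\Big(\beta,\frac{|N^\pm|}2\Big).
\end{equation}
For $\Re\lambda\ge0$ we also have $|N^\pm(\lambda)|\ge N^\pm(0)=\|h^\pm\|^{-2}\asymp1+k$. By \eqref{dom} and \eqref{UN},
\[
\|U^\pm(\lambda)\|\le\|U^\pm(0)\|\le\frac1{\mu\|h^\pm\|}\lesssim(1+k)^{-3/2}.
\]
The coefficient of $U^\pm$ in \eqref{W2} is thus $O(1+k)$. For the rigid lid we conclude that
\begin{equation}\label{Wb}
\|W_f(\lambda)\|\lesssim(1+k)^{-1/2}\quad(\Re\lambda\ge0),\qquad \lim_{\lambda\to+\infty}\|W_f(\lambda)-h\|=0,
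\end{equation}
where the limit is locally uniform in $k$.

\section{Exchange of Stabilities: Theorem \ref{th1}}

\subsection{A Sufficient Condition}

\begin{proposition}\label{crit}
Fix $k>0$ and $s\ge0$, and suppose that
\begin{equation}\label{hyp}
|B_{f,n}(\lambda)|\le B_{f,n}(s)\qquad\text{for all }n\ge0\text{ and }\Re\lambda\ge s .
\end{equation}
Then there is $R_k(s)\in(0,\infty)$ such that no eigenvalue has $\Re\lambda\ge s$ when $R<R_k(s)$, and $\lambda=s$ is the only such eigenvalue when $R=R_k(s)$.
\end{proposition}

\begin{proof}
We first take $\lambda=s$ and vary $R$. Let $R^*$ be the first value at which some layer $j$ ceases to be subcritical. The operators $G_j(s)$ and $H_j(s)$ are positive definite, so all terms of the series for $A_j$ and $C_j$ are nonnegative. Hence $A$ and $C$ are continuous and nonincreasing on $[0,R^*)$. They are positive at $R=0$.

We claim that $C\to-\infty$ as $R\uparrow R^*$. Drop the index $j$ of the critical layer. The compact operator $GH$ preserves $L^2_+$, by \eqref{por} and Proposition \ref{fluid}. Theorem \ref{kr} gives $0\ne w_*\ge0$ with $GHw_*=\Lambda w_*$. Then $y=\Lambda^{-1}G^{1/2}Hw_*$ satisfies $G^{1/2}y=w_*$, and it is an eigenvector of $S=G^{1/2}HG^{1/2}$ with eigenvalue $\Lambda$. Thus
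\[
\big(\Theta,G(HG)^n\Theta\big)=\big(S^nG^{1/2}\Theta,G^{1/2}\Theta\big)\ge\Lambda^n(w_*,\Theta)^2/\|y\|^2 .
\]
Since $(w_*,\Theta)>0$ and $rg\Lambda\uparrow1$, the claim follows.

So $AC$ has a first zero $R'<R^*$. The $B_{j,n}(s)$ are nonnegative, and $B_{m,0}(s)>0$. Therefore $\sD(s)$ decreases strictly on $[0,R']$, from a positive to a negative value. Let $R_k(s)$ be its zero.

Now let $0<R\le R_k(s)$, $\Re\lambda\ge s$ and $\lambda\ne s$. Then $A(s)$ and $C(s)$ are positive, and $|B_j(\lambda)|\le B_j(s)$ for both layers. By Lemma \ref{disp},
\[
|A(\lambda)C(\lambda)|>A(s)C(s)\ge r\big[(B_f+B_m)(B_f+\kappa^{-1}B_m)\big](s)\ge r\big|(B_f+B_m)(B_f+\kappa^{-1}B_m)\big|(\lambda).
\]
Hence $\sD(\lambda)\ne0$.
\end{proof}

If \eqref{hyp} holds for $s=0$, then $R_k(0)=R_k$, and the conditions of Definition \ref{pes} hold at $k$.

Suppose further that \eqref{hyp} holds for all $s\ge0$. Then $R_k(s)$ is strictly increasing in $s$, by the proposition. It is continuous, because the jointly continuous function $\sD$ changes sign at $R_k(s)$, inside the open region where both layers are subcritical and $A,C>0$. It is unbounded, because eigenvalues are locally bounded. So every $R>R_k$ equals $R_k(s)$ for some $s>0$, which gives the last assertion of Theorem \ref{th1}.

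In view of \eqref{dom}, it now suffices to show that every $B_{f,n}$ is CM in cases (I) and (II), and that \eqref{hyp} holds with $s=0$ in case (III).

\subsection{The Stress-Free Lid}

Here $W_f$, $G_f$, $H_f$ and $\Theta_f$ are all CM, by Proposition \ref{fluid}. Hence so is every $B_{f,n}$. This proves (I).

\subsection{The Rigid Lid with $P\ge8/5$}

The term $-\delta\check U_1$ in \eqref{W1} has the wrong sign. We show that it is absorbed after one application of the heat resolvent. Put $X=H_fW_f$. Green's formula and symmetry give
\begin{equation}\label{BX}
B_{f,0}=X'(0),\qquad B_{f,n}=(X,u_n),\quad u_n=G_f(H_fG_f)^{n-1}\Theta_f\quad(n\ge1).
\end{equation}
Each $u_n$ is CM in $\cK$. {\em It suffices to prove that $X$ is CM in $\cS+L^2_+$.} Indeed, \eqref{dual} then handles $n\ge1$. For $n=0$, the signed derivatives of $X$ vanish at $z=0$ and are nonnegative on $(0,1/2)$, so $X'(0)$ is CM.

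The difference quotients
\[
V=\frac{\check U_1(0)-\check U_1(\lambda)}\lambda,\qquad \widetilde N=\frac{N_1(\lambda)-N_1(0)}\lambda
\]
are CM, being averages over $t\in(0,1)$ of $-\partial_\lambda\check U_1$ and $\partial_\lambda N_1$ evaluated at $t\lambda$. (In this subsection, the argument of $\check U_1$ and $N_1$ is the spectral parameter.) By \eqref{UN}, $(\lambda+L)\check U_1=N_1\check h$. Hence $(\lambda+L)V=\check U_1(0)-\widetilde N\check h$, and so
\[
(P\lambda+L)V=P\check U_1(0)-(P-1)\check U_1(\lambda)-\widetilde N\check h .
\]
The function $V$ vanishes at $z=0$ and $z=1$. We apply $H_f$ to this identity, solve for $H_f\check U_1(\lambda)$, and insert the result in \eqref{W1}:
\begin{equation}\label{key}
X=H_fh_P+\frac\delta{P-1}\big(V+\widetilde NH_f\check h\big)+\sigma H_fU,\qquad h_P:=h-\frac P{P-1}\,\delta\check U_1(0).
\end{equation}
The last two terms are CM in $L^2_+$. The function $h_P$ does not depend on $\lambda$, so we only need to show that $h_P\in\cS$.

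Let $v^\pm=L^{-1}h^\pm\ge0$, with the end condition of type $\pm$. By \eqref{UN}, the parts of $\check U_1(0)$ are $\pm N_1(0)v^\pm$. Thus $h_P^-\ge0$. For the even part, $v^+$ is a multiple of $U^+(0)$, so $v^+/h^+$ is largest at $z=1/2$, by Lemma \ref{darb}(a). Since $v^+=-(2k)^{-1}\partial_kh^+$, this largest value is $\tanh(k/2)/(4k)$. Also $N_1(0)=4k\sinh^2k/(\sinh2k-2k)$. Therefore
\[
\delta N_1(0)\frac{v^+}{h^+}\le\frac{k(\cosh k-1)}{\sinh2k-2k}\le\frac38 .
\]
The last inequality follows by comparing the coefficients of $k^{2j+1}$, for which it reads $8(2j+1)\le6\cdot4^j$, $j\ge1$. When $P\ge8/5$ we have $P/(P-1)\le8/3$, and so $h_P^+\ge0$. This proves (II).

\subsection{The Rigid Lid with Large Friction}

We use the following elementary fact.

\begin{lemma}\label{lag}
Let $0<\tau\le1$. Let $f$ be analytic on $\Re\lambda>-1$ and real on the real axis, with $|f|\le\varepsilon:=\tau^2/40$. Then $F=(1+\tau\lambda)^{-1}+f$ satisfies $|F(\lambda)|\le F(0)$ for $\Re\lambda\ge0$.
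\end{lemma}

\begin{proof}
Since $F$ is bounded in the right half-plane, it suffices to take $\lambda=i\omega$. If $|\omega|\ge1/2$, then
\[
|F(i\omega)|\le(1+\tau^2/4)^{-1/2}+\varepsilon\le1-\tau^2/10+\varepsilon\le F(0).
\]
The function $g(\lambda)=F(\lambda)F(-\lambda)-(1-\tau^2\lambda^2)^{-1}$ is even, and $|g|\le9\varepsilon$ for $|\lambda|\le3/4$. Schwarz's lemma gives $|g(\lambda)-g(0)|\le32\varepsilon|\lambda|^2$ there. So for $|\omega|\le1/2$,
\[
|F(i\omega)|^2=(1+\tau^2\omega^2)^{-1}+g(i\omega)\le F(0)^2-\tfrac45\tau^2\omega^2+32\varepsilon\omega^2=F(0)^2 .\qedhere
\]
\end{proof}

By (II), we may assume that $P<8/5$. In \eqref{W2}, write $W_f=W_*+E$, where $E^\pm=\mp\delta N^\mp U^\pm/(N+\beta)$. Then $W_*-h$ is CM in $\cS$. By \eqref{Nb},
\[
\|E\|\lesssim\delta(1+k)^6/\beta\qquad(\Re\lambda>-1).
\]
Let $c_k=1/(2\cosh(k/2))$. Since $h^+\ge2c_k$, we have $h-c_k\sin\pi z\in\cS$. Hence $X=X_1+X_2$, where $X_1=H_f(W_*-c_k\sin\pi z)$ is CM in $\cS$, and
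\[
X_2=\frac{c_k}\mu\sin\pi z\,\Big[\frac1{1+\tau\lambda}+f(\lambda,z)\Big],\qquad \tau=\frac P\mu,\qquad f=\frac{\mu\,H_fE}{c_k\sin\pi z}.
\]
For $\Re\lambda>-1$ we have $k^2+P\Re\lambda>-2$. Domination of the Dirichlet heat semigroup then gives
\[
|H_fE|\le(-d^2/dz^2-2)^{-1}|E|\lesssim\|E\|\sin\pi z .
\]
Consequently
\[
\frac{|f|}{\tau^2}\lesssim\frac1{\beta P^2}\,\mu^3(1+k)^6\frac k{\sinh(k/2)}\lesssim\frac1{\beta P^2},
\]
with absolute constants. We choose $\beta_*$ so large that $\beta P^2\ge\beta_*$ implies $|f|\le\tau^2/40$.

Lemma \ref{lag} now gives $|X_2(\lambda,z)|\le X_2(0,z)$ for all $z$ and $\Re\lambda\ge0$. By \eqref{dom}, the same inequality holds for $u_n$. So the contribution of $X_2$ to each expression in \eqref{BX} is bounded in modulus by its value at $\lambda=0$. The contribution of $X_1$ is CM, as before. Thus \eqref{hyp} holds with $s=0$, and the proof of Theorem \ref{th1} is complete.\qed

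\subsection{Proof of Corollary \ref{cor}}

The energy space consists of the $L^2$ pairs $(\bu,\theta)$ on the cell for which $\bu$ is solenoidal across both layers and $w=0$ at $z=-d,1$. The form domain consists of those pairs for which $\bu$ is $H^1$ in the fluid, with $\bu=0$ on a rigid lid, and $\theta$ is $H^1$ and vanishes at $z=-d,1$. By Korn's inequality, the form behind \eqref{energy} is densely defined, closed and sectorial. It therefore generates an analytic semigroup \cite[Chapters VI and IX]{Kato}.

Let $\Re\lambda\ge0$. Without the buoyancy term, the variational resolvent system is triangular with coercive diagonal, and so it is invertible. The buoyancy term is a compact perturbation. Hence every spectral point with $\Re\lambda\ge0$ is an eigenvalue. Expand an eigenfunction in a horizontal Fourier series. Its mean has $w=0$, and vanishes by coercivity. So $\lambda$ is an eigenvalue of \eqref{evp} for a nonzero wave number of the cell, which Theorem \ref{th1} excludes. The spectrum is closed and lies in a sector, so the spectral bound is negative. For an analytic semigroup this implies exponential decay.\qed

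\section{Oscillatory Onset: Theorem \ref{th2}}

The lid is now rigid, and $\beta<14$. We arrange that convection is driven in the porous layer, and that the leading dependence of $\sD$ on $\lambda$ enters through
\[
\Phi(\lambda,k)=(W_f(\lambda),h)_f .
\]

\subsection{The Fluid Layer}

As $k\to0$, the function $W_f(0)$ tends to the cubic $W$ with $W(0)=1$, $W''(0)=\beta W'(0)$ and $W(1)=W'(1)=0$. This cubic is
\[
W=(1-z)^2(1+b z),\qquad b=\frac{2+2\beta}{4+\beta}.
\]
Also $h\to1-z$. Therefore
\[
\lim_{k\to0}\big(\|h\|^2-\Phi(0,k)\big)=\frac13-\frac14-\frac b{20}=\frac{14-\beta}{60(4+\beta)}>0 .
\]
By \eqref{Wb}, $\Phi(\lambda,k)\to\|h\|^2$ as $\lambda\to+\infty$. So there is $k_0>0$ such that each compact interval $J\subset(0,k_0]$ admits $\lambda_*>0$ with
\begin{equation}\label{lead}
\min_{k\in J}\big[\Phi(\lambda_*,k)-\Phi(0,k)\big]>0 .
\end{equation}

Let $R\le1$ and $\Re\lambda\ge0$. Then $\|G_f\|\le\mu^{-2}$, $\|H_f\|\le\mu^{-1}$ and $\|\Theta_f\|\le\|h\|\lesssim(1+k)^{-1/2}$. In particular, the fluid layer is subcritical at $0$. By \eqref{series} and \eqref{Wb}, uniformly in $k$,
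\begin{equation}\label{fb}
A_f(0)\gtrsim-R,\qquad C_f(0)=k\coth k+O(R),\qquad |B_f(\lambda)|\lesssim(1+k)^{-1}.
\end{equation}

\subsection{The Porous Layer}

Put $q=RK/\kappa^2$, $\hat q=qd^2$ and $x=kd$. By \eqref{por},
\begin{equation}\label{HG}
rg_mH_mG_m=k^2q\,(1+K\iota\lambda)^{-1}(L+P\varrho\lambda/\kappa)^{-1}L^{-1}.
\end{equation}
At $\lambda=0$ this operator has norm $x^2\hat q/(x^2+\pi^2)^2\le\hat q/(4\pi^2)$. So for $\hat q<4\pi^2$ the porous layer is subcritical at $0$ for all $k$. Moreover,
\begin{align*}
KA_m(0)=\kappa^{-1}C_m(0)=\mathcal A&:=k\coth kd-k^2q\,\big(h_m,(1-k^2qL^{-2})^{-1}L^{-1}h_m\big),\\
B_m(0)=\mathcal B&:=\big(h_m,(1-k^2qL^{-2})^{-1}h_m\big).
\end{align*}
The product $d\mathcal A$ depends only on $(x,\hat q)$. At $x=\pi$ it tends to $-\infty$ as $\hat q\uparrow4\pi^2$, because $h_m$ is not orthogonal to the first Dirichlet eigenfunction. Fix $\hat q_1<4\pi^2$ such that $\mathcal A<0$ at $(\pi,\hat q_1)$.

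From now on, $0\le\hat q\le\hat q_1$. Since $\|h_m\|^2\asymp d/(1+x)$, we have, with absolute constants,
\begin{equation}\label{pb}
\mathcal B\asymp\frac d{1+x},\qquad 0\le x\coth x-d\mathcal A\lesssim\frac{x^2\hat q}{(1+x)(x^2+\pi^2)} .
\end{equation}
Hence there are absolute constants $0<x_1<\pi<x_2$ such that $d\mathcal A\gtrsim1+x$ for $x\notin[x_1,x_2]$.

Fix any $d\ge x_2/k_0$, put $J=[x_1/d,x_2/d]$, and take $\lambda_*$ from \eqref{lead}. Below, constants may depend on $\beta,\iota,\varrho,d$, but not on $\kappa,K,P$.

\subsection{Concluding the Argument}

Assume \eqref{regime}, with $\kappa$ small. Then $R=q\kappa^2/K=O(\kappa^{1/2})$, and both layers are subcritical at $0$. Lemma \ref{disp} applies in the whole half-plane $\Re\lambda\ge0$, and
\begin{equation}\label{KD}
K\sD=(KA)\,C-\kappa k^2q\,(B_m+B_f)(B_m+\kappa B_f).
\end{equation}

{\em Step 1: wave numbers outside $J$.} Let $k\notin J$ and $\Re\lambda\ge0$. By Lemma \ref{disp}, \eqref{fb} and \eqref{pb}, we have $\Re(KA)\gtrsim1+k$ and $\Re C\gtrsim1+k$. Also $|B_m|\le\mathcal B\lesssim(1+k)^{-1}$, so the last term of \eqref{KD} is $O(\kappa)$. Thus there are no eigenvalues with $\Re\lambda\ge0$ for these $k$.

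{\em Step 2: expansion in $J$.} Let $k\in J$ and $\lambda\in\{0,\lambda_*\}$. In the porous layer, $\lambda$ enters $KA_m$, $B_m$ and $C_m/\kappa$ only through $K\iota\lambda=O(\kappa^{3/2})$ and $P\varrho\lambda/\kappa=O(\kappa^2)$; see \eqref{HG}. In the fluid layer, $A_f=O(1)$, $R=O(\kappa^{1/2})$ and $\Theta_f=h+O(P)$. Hence
\[
KA=\mathcal A+O(\kappa^{3/2}),\qquad C=k\coth k+O(\kappa^{1/2}),
\]
\[
B_m=\mathcal B+O(\kappa^{3/2}),\qquad B_f=\Phi(\lambda,k)+O(\kappa^{1/2}).
\]
Substituting in \eqref{KD}, we obtain
\begin{equation}\label{exp}
K\sD(\lambda)=\mathcal A\big(k\coth k+O(\kappa^{1/2})\big)-\kappa k^2q\,\mathcal B\big(\mathcal B+\Phi(\lambda,k)\big)+O(\kappa^{3/2}).
\end{equation}

{\em Step 3: the stationary threshold.} At $R=0$ we have $\Re A>0$ and $\Re C>0$. So $\sD$ has no zero with $\Re\lambda\ge0$, and it is positive for real $\lambda\ge0$. At $(x,\hat q)=(\pi,\hat q_1)$, \eqref{exp} gives $\sD(0)<0$. By Step 1 and compactness, $R_c$ is therefore positive, corresponds to some $\hat q<\hat q_1$, and is attained at some $k_c\in J$.

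{\em Step 4: instability below $R_c$.} At $(k_c,R_c)$ we have $\sD(0)=0$, so \eqref{exp} gives $\mathcal A=O(\kappa)$. By \eqref{pb}, this forces $q\gtrsim1$. We subtract the two instances of \eqref{exp} and use \eqref{lead}:
\[
K\sD(\lambda_*)=-\kappa k_c^2q\,\mathcal B\big[\Phi(\lambda_*,k_c)-\Phi(0,k_c)\big]+O(\kappa^{3/2})<0 .
\]
Since $\sD(\lambda_*)>0$ at $R=0$, there is $R_1\in(0,R_c)$ for which $\lambda_*>0$ is an eigenvalue for $(k_c,R_1)$.

{\em Step 5: the onset.} Consider the zeros $(k,\lambda,R)$ of $\sD$ with $\Re\lambda\ge0$ and $0\le R\le R_c$. They form a compact set, by Step 1 and the local bound on eigenvalues. This set does not meet $R=0$. Let $R_o\in(0,R_1]$ be the least value of $R$ on it, which gives (a).

If a zero at $R_o$ had $\Re\lambda>0$, it would persist for slightly smaller $R$, by Hurwitz's theorem. So all zeros at $R_o$ lie on the imaginary axis, and in particular $R_o<R_1$. None of them is $0$, because $R_o<R_c$. This proves (b) and (c).\qed

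\section{Appendix}

We state the two classical results on positivity that were used above. See \cite[Theorem 1.4]{SSV} and \cite[Theorem 19.2]{Deim}, respectively.

\begin{theorem}[Bernstein]\label{bern}
If $F\in C^\infty(0,\infty)$ and $(-1)^nF^{(n)}\ge0$ for all $n\ge0$, then $F(s)=\int_{[0,\infty)}e^{-st}\,dm(t)$ for a nonnegative measure $m$.
\end{theorem}

\begin{theorem}[Krein-Rutman]\label{kr}
Suppose that a compact operator on a real Banach space preserves a closed convex cone that contains no line and has dense span. If its spectral radius is positive, then the spectral radius is an eigenvalue, with an eigenvector in the cone.
\end{theorem}

\end{document}
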